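\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}

\title{Local Geometry of Nonlocal Boxes:\\ Polytopes Closed under Wirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of nonlocal boxes with binary inputs and outputs. We find an open set of boxes, surrounding the center of a CHSH facet, in which the simulation problem has a single-letter solution: whatever can be produced by wiring any number of such boxes can be produced with shared randomness and at most one of them per run. Consequently, there is a continuum of polytopes that are closed under wirings and lie strictly between the local and the quantum sets. This settles the existence of non-trivial closed polytopes in the simplest Bell scenario. We also obtain the exact closure of every sufficiently weak isotropic box, and a set of undistillable quantum boxes with positive volume. The proof combines the singular values of a divergence transition matrix with a deterministic model on the cycle of length eight.
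\end{abstract}

\section{Introduction}

Two separated parties who share several nonlocal devices, or \emph{boxes}, can connect them into a network. Each party feeds the outputs of some boxes into others, in an order that may depend on what it has seen. Such a \emph{wiring} needs no communication, and it can create correlations that no single box offers. For instance, certain boxes arbitrarily close to the local set can be wired into an almost perfect Popescu-Rohrlich box~\cite{PR,FWW,BS}.

A basic goal is therefore to describe the sets of boxes that are \emph{closed under wirings}, since only these can be the correlations of a consistent physical theory~\cite{Allcock}. The local, quantum and no-signaling sets are closed, and the first and last of them are polytopes. We ask whether any other polytope is closed when all inputs and outputs are binary. The difficulty is the usual one with multi-letter problems: the number of boxes is unlimited.

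Earlier works have approached this question from several sides. Allcock \emph{et al.}~\cite{Allcock} examined a natural candidate, the convex hull of the local boxes and the isotropic boxes of visibility $\eta$. They found that it is not closed for $2/3<\eta<1$. Lang, V\'ertesi and Navascu\'es~\cite{LVN} listed the existence of non-trivial polytopes among the main questions on closed sets, and constructed closed sets described by linear or semidefinite programs. To our knowledge, no non-trivial closed polytope has been found in the binary scenario. Other works bound the CHSH value that wirings can reach, for two copies~\cite{Short}, for non-adaptive protocols~\cite{HR}, or by a quantum simulation~\cite{DW}.

The closest work is that of Beigi and Gohari~\cite{BG}. They proved that maximal correlation and hypercontractivity are monotone under wirings. From this they deduced that isotropic boxes with $\eta\ge 1/\sqrt2$ cannot be distilled, and that there is a continuum of closed sets. They also pointed out that the closure of an isotropic box is unknown, as is the decidability of the simulation problem. A bound on the CHSH value does not settle these questions, because it tests only one linear functional of the output.

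In this work, one of our tools is the \emph{divergence transition matrix} (DTM), which Huang, Suh and Zheng~\cite{HSZ} used for communication networks, following~\cite{BZ}. They treat a weak signal as a perturbation of a fixed distribution and read off the optimal strategies from the singular values of the DTM. We treat weak nonlocality as a perturbation of the local box at the center of a CHSH facet. This leads to two results.

The first is a rigidity theorem. A wiring of weakly nonlocal isotropic boxes whose output is nonlocal \emph{at all} must essentially use one box and ignore the rest. The second is a single-letter characterization. There is an open neighborhood of the center of the facet such that, for any family of boxes in it, the convex hull of their relabelings and the local boxes is closed under wirings. Finite families give the desired polytopes. The neighborhood does not depend on the number of boxes, but it is very small, and we make no attempt to optimize it.

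Several ideas in the proof come from elsewhere. The Fourier step follows Kalai's proof of Arrow's theorem~\cite{Kalai}. Reverse hypercontractivity was brought to that problem by Mossel~\cite{Mossel}, and Keller~\cite{Keller} combined it with the forward inequality to handle nearly constant functions. Winding numbers of maps from powers of a cycle were used in constraint satisfaction by Krokhin and Opr\v{s}al~\cite{KO}. We need a version that tolerates errors.

Section~\ref{sec:prel} reviews boxes and wirings and introduces their DTM. Section~\ref{sec:model} builds the deterministic model. Section~\ref{sec:iso} proves rigidity, and Section~\ref{sec:closed} derives the closed sets. Sections~\ref{sec:disc} and~\ref{sec:conc} discuss what remains open and conclude.

\section{Boxes and Wirings}
\label{sec:prel}

\subsection{Boxes}

A \emph{box} takes inputs $x,y\in\{0,1\}$ from Alice and Bob, and returns outputs $s,t\in\{\pm1\}$ with a no-signaling law
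\begin{align*}
P(s,t|x,y)=\tfrac14\left(1+\alpha_x s+\beta_y t+c_{xy}st\right).
\end{align*}
Boxes thus form a polytope of dimension eight. The CHSH value is $\sS(P)=\sum_{x,y}(-1)^{xy}c_{xy}$.

In a \emph{relabeling}, Alice replaces her input $x$ by $a_x$, where $a_0\ne a_1$, and multiplies her output by a sign $\sigma_x$. Bob does the same with $b_y$ and $\tau_y$. There are $64$ relabelings. The local set $\cL$ is the convex hull of the $16$ deterministic boxes. A box is local if and only if all its relabelings have $\sS\le2$~\cite{Fine}.

The \emph{isotropic box} $I_\eta$ has $\alpha_x=\beta_y=0$ and $c_{xy}=(-1)^{xy}\eta$. For $\eta\in[0,1]$, it is local if and only if $\eta\le1/2$, and quantum if and only if $\eta\le1/\sqrt2$. The box $I_{1/2}$ is the center of the facet $\{\sS=2\}$ of $\cL$.

We call an event $(x,y,s,t)$ a \emph{win} if $st=(-1)^{xy}$, and a \emph{loss} otherwise. There are eight of each. The following relabelings preserve $\sS$: negating both outputs; flipping $x$ and multiplying $t$ by $(-1)^y$; flipping $y$ and multiplying $s$ by $(-1)^x$. Together they move any win to any other win.

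\subsection{Wirings}

Suppose the parties share boxes $P_1,\dots,P_n$. A \emph{strategy} for Alice is a decision tree. At each node she selects an unused box and an input, and branches on the output. At each leaf she announces a sign. We may assume that she uses every box, since she can ignore an output. Her \emph{transcript} is the list $(x_j,s_j)_{j\le n}$ of inputs and outputs. Bob's strategies and transcripts $(y_j,t_j)_{j\le n}$ are defined in the same way. Whatever orders the two parties follow, a pair of transcripts allowed by their strategies has probability
\begin{align}\label{eq:prod}
\prod_{j=1}^n P_j(s_j,t_j|x_j,y_j).
\end{align}
By no-signaling, Alice's transcript has probability $\prod_jP_j(s_j|x_j)$. Given her transcript, Bob's outputs are generated one at a time, in his order, from the laws $P_j(t_j|x_j,y_j,s_j)$. The same holds with the parties exchanged.

A \emph{deterministic wiring} consists of a strategy for each external input $x$ of Alice and each external input $y$ of Bob. We denote the announced signs by $f_x$ and $g_y$. Their joint laws define the output box. A general wiring is a mixture of deterministic ones, selected by shared randomness. A set of boxes is \emph{closed} if every wiring of finitely many of its members has its output in the set.

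\subsection{The Divergence Transition Matrix}

The DTM of a joint distribution represents the form $(f,g)\mapsto\E[fg]$ in orthonormal bases~\cite{HSZ,Wit}. It has the singular value $1$ on the constants, and for independent pairs it is a tensor product. We now show that this description survives adaptive wiring.

Attach to Alice's end of box $j$ two independent uniform signs $u_j^0,u_j^1$, and let the box answer $u_j^{x_j}$ to the input $x_j$. This reproduces the law of her transcript for isotropic boxes, and turns $f_x$ into a Boolean function of $2n$ signs. In the same way, $g_y$ is a function of signs $v_j^0,v_j^1$. Let $w_k$ be half of the total Fourier weight of $f_0,f_1,g_0,g_1$ in degree $k$. By Parseval's identity, $\sum_kw_k=2$.

\begin{lemma}\label{lem:dtm}
Fix a deterministic wiring, and let $\sS_\eta$ be the CHSH value of its output when every box is $I_\eta$. Then
\begin{align}\label{eq:series}
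\sS_\eta=\sum_{k\ge0}h_k\,(\sqrt2\,\eta)^k,\qquad |h_k|\le\sqrt2\,w_k,
\end{align}
where the $h_k$ do not depend on $\eta$.
\end{lemma}
\begin{IEEEproof}
The indicator of one of Alice's transcripts is $\prod_j\frac12(1+s_ju_j^{x_j})$. Hence every character appearing in $f_x$ contains at most one sign from each box. The Fourier vector $\hat f_x$ therefore lies in $(\mathbb R^3)^{\otimes n}$, where the $j$-th factor has the basis $1,u_j^0,u_j^1$. The same holds for $\hat g_y$. Define the DTM of $I_\eta$ by
\begin{align*}
B_\eta=1\oplus\sqrt2\,\eta H,\qquad H=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}.
\end{align*}
On a pair of transcript indicators, the form with matrix $B_\eta^{\otimes n}$ takes the value $\prod_j\frac14(1+\eta(-1)^{x_jy_j}s_jt_j)$, which is~\eqref{eq:prod}. By linearity, $\E[f_xg_y]=\langle\hat f_x,B_\eta^{\otimes n}\hat g_y\rangle$.

The matrix $B_\eta^{\otimes n}$ preserves degrees. In degree $k$ it equals $(\sqrt2\eta)^k$ times an orthogonal matrix that does not depend on $\eta$. The matrix $((-1)^{xy})_{x,y}$ equals $\sqrt2H$. This gives the expansion, with $|h_k|$ at most $\sqrt2$ times the product of the norms of the degree-$k$ parts of $(\hat f_0,\hat f_1)$ and $(\hat g_0,\hat g_1)$. That product is at most $w_k$.
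\end{IEEEproof}

Near $\eta=1/2$, the second singular value $\sqrt2\eta$ is bounded away from $1$. This is what will make our estimates uniform in $n$.

\subsection{Rare Events}

Quadratic estimates are too coarse for events of very small probability. For these we use hypercontractivity.

\begin{lemma}\label{lem:hc}
Let two strategies act on copies of $I_\eta$, where $0\le\eta\le1$. Let $\cA$ and $\cB$ be events determined by Alice's and Bob's transcripts, respectively. Then
\begin{align}
\bP(\cA\cap\cB)&\le\bP(\cA)^{1/p}\,\bP(\cB)^{1/q}&&\text{if } p,q\ge1,\ (p-1)(q-1)\ge\eta^2,\label{eq:fwd}\\
\bP(\cA\cap\cB)&\ge\bP(\cA)^{1/p}\,\bP(\cB)^{1/q}&&\text{if } 0<p,q<1,\ (1-p)(1-q)\ge\eta^2.\label{eq:rev}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hc}. The forward inequality also follows from~\cite{BG}.
\end{IEEEproof}

\section{A Deterministic Model}
\label{sec:model}

\subsection{The Eight-Cycle}

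A deterministic box is specified by Alice's answers $(u^0,u^1)$ and Bob's answers $(v^0,v^1)$. Identify Alice's pair with the odd $k\in\mathbb Z_8$ for which $u^0+iu^1$ has argument $k\pi/4$. Identify Bob's pair with the even $l\in\mathbb Z_8$ for which $(v^0+v^1)+i(v^0-v^1)$ has argument $l\pi/4$. Adding $4$ to a vertex negates both of its signs. The CHSH value of the box is $2\sqrt2\cos((k-l)\pi/4)$. It is $2$ if $k$ and $l$ are adjacent on the cycle $\mathbb Z_8$, and $-2$ otherwise.

Thus the eight edges $e$ of the cycle index the deterministic boxes $D_e$ on the facet. Each $D_e$ loses on exactly one input pair, and each of the eight losses is produced by exactly one $D_e$. Let $p_e(P)$ be the probability that $P$ assigns to the loss of $D_e$, and let $\lambda(P)=(\sS(P)-2)/2$. We use the following known decomposition~\cite{Bierhorst}.

\begin{lemma}\label{lem:coord}
Every box satisfies $P=\lambda(P)I_1+\sum_ep_e(P)D_e$, and the nine coefficients sum to one.
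\end{lemma}
\begin{IEEEproof}
The affine function $p_e$ equals $1$ on $D_e$ and vanishes on the other eight boxes. So the nine boxes form an affine basis, and $p_e$ is the coordinate of $D_e$. Applying $\sS$ identifies the remaining coordinate.
\end{IEEEproof}

In particular, $I_{1/2}$ is the uniform mixture of the $D_e$. So $n$ copies of $I_{1/2}$ amount to $n$ independent uniform edges, with Alice holding the odd endpoints and Bob the even ones. We call such a pair of vectors a \emph{uniform edge} of $\mathbb Z_8^n$.

A deterministic wiring now defines a map $\Phi$ into $\mathbb Z_8$. It sends a vector with odd entries to the odd vertex $(f_0,f_1)$, and a vector with even entries to the even vertex $(g_0,g_1)$. Let $\delta$ be the probability that $\Phi$ maps a uniform edge to a non-adjacent pair. Then
\begin{align}\label{eq:delta}
\sS_{1/2}=2-4\delta .
\end{align}

\subsection{Walks}

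A \emph{walk} $\gamma$ of length $m$ has a starting point $z^0\in\mathbb Z_8^n$ with odd entries and steps $\xi^1,\dots,\xi^m\in\{\pm1\}^n$. It visits the points $z^k=z^{k-1}+\xi^k$. Its $j$-th \emph{column} is $(\xi^1_j,\dots,\xi^m_j)$. We call the walk \emph{regular} if $\Phi(z^k)-\Phi(z^{k-1})=\pm1$ for every $k$. In that case its \emph{lift} $\Lambda(\gamma)$ is the sum of these $m$ signs, taken in $\mathbb Z$. Note that $|\Lambda(\gamma)|\le m$ and $\Lambda(\gamma)\equiv\Phi(z^m)-\Phi(z^0)\pmod 8$.

\begin{lemma}\label{lem:walk}
Let $\gamma$ and $\gamma'$ be random walks of length $m$ with a common starting point, which is uniform and independent of their steps. Assume that the $n$ pairs of columns are independent, and that the law of each pair is invariant under negating both columns. Assume also that the two columns of each pair have the same sum in $\mathbb Z$. Then, with probability at least $1-m^3\delta$, both walks are regular and $\Lambda(\gamma)=\Lambda(\gamma')$.
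\end{lemma}
\begin{IEEEproof}
In each coordinate, take the permutation that carries the first column to the second and preserves the order of the positive entries and of the negative entries. It is unchanged if both columns are negated. Bubble sort provides one fixed sequence of $N=m(m-1)/2$ adjacent transpositions such that every permutation is the product of a subsequence. Fix such a subsequence for each permutation.

Define walks $\gamma=\gamma_0,\gamma_1,\dots,\gamma_N=\gamma'$ as follows. To obtain $\gamma_i$ from $\gamma_{i-1}$, apply the $i$-th transposition in those coordinates whose subsequence contains it. The columns of $\gamma_i$ are independent, symmetric under negation, and independent of the starting point. Hence each step of $\gamma_i$ is uniform on $\{\pm1\}^n$ and is taken from an independent uniform point. It therefore traverses a uniform edge. By the union bound, all the $\gamma_i$ are regular except with probability $(N+1)m\delta\le m^3\delta$.

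The walks $\gamma_{i-1}$ and $\gamma_i$ differ in at most one interior point. If both are regular, the two steps at that point contribute a number in $\{-2,0,2\}$ to each lift. These two numbers agree modulo $8$, so they are equal.
\end{IEEEproof}

\section{Wirings of Isotropic Boxes}
\label{sec:iso}

Two kinds of wirings reach $\sS_{1/2}=2$: those that relabel a single box, and those that announce constants. Wirings close to the second kind could conceivably produce a tiny violation out of rare events, in the manner of Hardy's paradox~\cite{Hardy}. We rule this out first.

\begin{lemma}\label{lem:rare}
Let $1/2\le\eta\le0.51$. If a deterministic wiring of copies of $I_\eta$ has $\sS_\eta>2$, then each of $f_0,f_1,g_0,g_1$ takes each of its two values with probability at least $\pi_0:=2^{-660}$.
\end{lemma}
\begin{IEEEproof}
Let $\pi$ be the smallest of the probabilities of the eight wins in the output box. Each value of each output belongs to some win, so it suffices to show that $\pi\ge\pi_0$. Write $F_x=\{f_x=1\}$ and $G_y=\{g_y=1\}$. After a relabeling that preserves $\sS$, we have $\pi=\bP(F_0\cap G_1)$. Exactly three of the $D_e$ produce this win, and Lemma~\ref{lem:coord} gives
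\begin{align*}
\pi=\frac\lambda2+\bP(F_0\cap G_0^c)+\bP(F_1^c\cap G_0)+\bP(F_1\cap G_1).
\end{align*}
Here $\lambda>0$, so $\pi>0$ and each of the last three terms is smaller than $\pi$.

The events $F_0\cap G_0$ and $F_1^c\cap G_1$ are wins, and so have probability at least $\pi$. It follows that
\begin{align*}
\bP(F_0\cap G_0)\ge\tfrac12\bP(F_0),\qquad \bP(F_1^c\cap G_1)\ge\tfrac12\bP(G_1).
\end{align*}
Apply~\eqref{eq:fwd} with the exponents $26/25$ and $8$, which is allowed because $7/25\ge0.51^2$. We obtain
\begin{align*}
\bP(G_0)\ge2^{-8}\,\bP(F_0)^{4/13},\qquad \bP(F_1^c)\ge2^{-8}\,\bP(G_1)^{4/13}.
\end{align*}
Next,~\eqref{eq:fwd} with $p=q=1.51$ gives $\bP(F_0)\bP(G_1)\ge\pi^{1.51}$. Finally,~\eqref{eq:rev} with $p=q=0.49$ gives
\begin{align*}
\pi>\bP(F_1^c\cap G_0)\ge\left(2^{-16}\,\pi^{1.51\cdot4/13}\right)^{1/0.49}\ge2^{-33}\pi^{0.95}.
\end{align*}
Therefore $\pi>2^{-660}$.
\end{IEEEproof}

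From here on, the constants implied by $O(\cdot)$ are absolute. In particular, they depend neither on $n$ nor on the wiring.

\begin{theorem}[Rigidity]\label{thm:rigid}
There is a constant $\eta_1\in(1/2,0.51]$ with the following property. Let $\eta=1/2+\Delta$ with $1/2<\eta\le\eta_1$, and let a deterministic wiring of copies of $I_\eta$ have $\sS_\eta>2$. Then there are a box $j$ and a relabeling $(a,\sigma,b,\tau)$ fixing $I_{1/2}$ such that:
\begin{itemize}
\item for each $x$, with probability $1-O(\Delta)$, Alice feeds $a_x$ into box $j$ and announces $\sigma_xs_j$;
\item for each $y$, with probability $1-O(\Delta)$, Bob feeds $b_y$ into box $j$ and announces $\tau_yt_j$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
The law of each party's transcript does not depend on $\eta$. We may therefore run the same wiring at $\eta=1/2$ and argue in the deterministic model. We take $\Delta$ small throughout.

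\emph{Step 1: The map $\Phi$ preserves most edges and uses every odd vertex.} Put $\rho=\sqrt2\eta$ and $\rho_0=1/\sqrt2$. For every $k$ we have $\rho^k-\rho_0^k\le(\rho-\rho_0)k\rho^{k-1}\le(\rho-\rho_0)/(1-\rho)$. Since $\rho<0.73$, Lemma~\ref{lem:dtm} gives $|\sS_\eta-\sS_{1/2}|=O(\Delta)$. By~\eqref{eq:delta} and $\sS_\eta>2$, we conclude that $\delta=O(\Delta)$.

By Lemma~\ref{lem:rare} and~\eqref{eq:rev} with $p=q=1/2$, each of the eight losses has probability at least $\pi_0^4$ at $\eta=1/2$. The loss of $D_e$ can occur only if $\Phi$ maps the hidden uniform edge to $e$ or to a non-adjacent pair. Hence, for a uniform odd vector $z$,
\begin{align}\label{eq:labels}
\bP(\Phi(z)=k)\ge\pi_0^4-\delta\ge\pi_1:=\pi_0^4/2,\qquad k=1,3,5,7 .
\end{align}

\emph{Step 2: Some straight loops wind around the cycle.} For $\theta\in\{\pm1\}^n$, let $\ell(z,\theta)$ be the closed walk that starts at $z$ and takes the step $\theta$ eight times. Let $W(z,\theta)=\Lambda(\ell(z,\theta))/8\in\{-1,0,1\}$ if this walk is regular, and $W(z,\theta)=0$ otherwise.

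Given odd vectors $z$ and $z'$, a \emph{bridge} from $z$ to $z'$ is a random walk of length four. Its columns are chosen independently, the $j$-th uniformly among those whose sum is congruent to $z'_j-z_j$ modulo $8$.

Take independent uniform odd vectors $z_0,z_1,z_2,z_3$, and join them cyclically by bridges. This gives a closed walk $\gamma$ of length $16$. The sum of its $j$-th column is $8r_j$, for an integer $r_j$ with $|r_j|\le2$. Independently for each $j$, choose signs $\theta_j^1,\dots,\theta_j^4$ uniformly among those with sum $2r_j$. Now compare two walks of length $32$ that start at $z_0$. The first traverses $\gamma$ twice. The second traverses $\ell(z_0,\theta^1),\dots,\ell(z_0,\theta^4)$ in turn. Both have the column sums $16r_j$. Their steps are generated, coordinate by coordinate and symmetrically under negation, from the differences $z_i-z_0$, which are independent of $z_0$. Lemma~\ref{lem:walk} thus applies. Except with probability $32^3\delta$, the walk $\gamma$ is regular and
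\begin{align*}
2\Lambda(\gamma)=8\sum_{i=1}^4W(z_0,\theta^i).
\end{align*}
By~\eqref{eq:labels}, the images of $z_0,z_1,z_2,z_3$ are $1,3,5,7$ with probability at least $\pi_1^4$. In that case the lift of each regular bridge lies in $[-4,4]$ and is congruent to $2$ modulo $8$. It therefore equals $2$, so $\Lambda(\gamma)=8$ and some $W(z_0,\theta^i)$ is nonzero. Each pair $(z_0,\theta^i)$ is uniform. Writing $R(\theta)=\bP_z(W(z,\theta)\ne0)$, we obtain for uniform $\theta$
\begin{align}\label{eq:R1}
\E[R(\theta)]\ge\tfrac14\left(\pi_1^4-32^3\delta\right)\ge\pi_1^4/8 .
\end{align}

\emph{Step 3: The outputs are nearly unbiased.} Take $z,z',\theta$ independent and uniform, and a bridge from $z$ to $z'$. Apply Lemma~\ref{lem:walk} to the loop $\ell(z,\theta)$ followed by the bridge, and to the bridge followed by $\ell(z',\theta)$. It shows that $W(z,\theta)=W(z',\theta)$ except with probability $12^3\delta$. Hence
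\begin{align}\label{eq:R2}
\E[R(\theta)(1-R(\theta))]\le12^3\delta .
\end{align}
By~\eqref{eq:R1} and~\eqref{eq:R2}, some $\theta$ has $1-R(\theta)\le8\cdot12^3\delta/\pi_1^4=O(\Delta)$. Fix this $\theta$. If $W(z,\theta)\ne0$, the eight increments of $\Phi$ along the loop are all equal. Then
\begin{align*}
\Phi(z+4\theta)=\Phi(z)+4,\qquad \Phi(z+5\theta)=\Phi(z+\theta)+4 .
\end{align*}
So the measure-preserving shift by $4\theta$ negates each $f_x$ and each $g_y$ with probability $1-O(\Delta)$. All four means are therefore $O(\Delta)$, and $w_0=O(\Delta^2)$.

\emph{Step 4: The outputs lie along the second singular value.} At $\eta=1/2$, Lemma~\ref{lem:dtm} yields
\begin{align*}
2-4\delta\le\sqrt2\,w_0+w_1+\frac{2-w_1}{\sqrt2}.
\end{align*}
Hence $2-w_1=O(\Delta)$, and each of the four functions has Fourier weight $1-O(\Delta)$ in degree one. The Friedgut-Kalai-Naor theorem~\cite{FKN},~\cite[Sec.~2.5]{OD} states that a Boolean function with weight at least $1-\kappa$ in degree one agrees with a signed coordinate with probability $1-O(\kappa)$. Thus, with probability $1-O(\Delta)$,
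\begin{align*}
f_x=\sigma_xu_{i_x}^{a_x},\qquad g_y=\tau_yv_{j_y}^{b_y},
\end{align*}
for suitable fixed signs, boxes and inputs.

In the deterministic model, $\E[u_i^av_j^b]$ equals $(-1)^{ab}/2$ if $i=j$, and $0$ otherwise. The four signed coordinates have CHSH value $2-O(\Delta)>3/2$, so each of its four terms must equal $1/2$. Therefore $i_0=i_1=j_0=j_1=:j$, and $\sigma_x\tau_y(-1)^{a_xb_y}=(-1)^{xy}$ for all $x,y$. Multiplying these four equations shows that $(a_0+a_1)(b_0+b_1)$ is odd. So $(a,\sigma,b,\tau)$ is a relabeling, and it fixes $I_{1/2}$.

Finally, whenever Alice does not feed $a_x$ into box $j$, the sign $u_j^{a_x}$ is unread. It then disagrees with $\sigma_xf_x$ with conditional probability $1/2$. So this happens with probability $O(\Delta)$. The same argument applies to Bob.
\end{IEEEproof}

\begin{remark}[Role of the two models]
The DTM carries the problem from the nonlocal box to the local one, at a cost independent of $n$. It also identifies the optimal strategies among the unbiased ones. It cannot exclude biased strategies, because the constants carry the larger singular value $1$. Steps 2 and 3 close this gap. $\square$
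\end{remark}

\section{Closed Sets}
\label{sec:closed}

Let $\cU_\epsilon$ be the set of boxes whose eight parameters $\alpha_x,\beta_y,c_{xy}$ all differ by less than $\epsilon$ from those of $I_{1/2}$. For a family $\cP$ of boxes, define
\begin{align*}
\cK(\cP)=\mathrm{conv}\left(\cL\cup\{\text{relabelings of members of }\cP\}\right).
\end{align*}
Every box in $\cK(\cP)$ can be produced with shared randomness and at most one member of $\cP$ per run. For a single box, this is the polytope of single-copy conversions studied in~\cite{Wolfe}. We will show that further copies add nothing. The next lemma lets us use Theorem~\ref{thm:rigid} for boxes that are not isotropic.

\begin{lemma}\label{lem:sim}
Let $\epsilon\le1/400$ and $\eta=1/2+4\epsilon$. Every $P\in\cU_\epsilon$ can be simulated from one copy of $I_\eta$ and private coins. In the simulation, for each input, each party passes the input and the output through unchanged with probability at least $1-12\epsilon$.
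\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sim}.
\end{IEEEproof}

\begin{theorem}[One box suffices]\label{thm:main}
There is a constant $\epsilon_0>0$ such that $\cK(\cP)$ is closed under wirings for every $\cP\subseteq\cU_{\epsilon_0}$. Hence $\cK(\cP)$ is exactly the set of boxes that can be obtained by wiring members of $\cP$.
\end{theorem}

\begin{IEEEproof}
Let $\epsilon=\epsilon_0$ be a sufficiently small absolute constant, and let $\eta=1/2+4\epsilon$.

\emph{Step 1: Reductions.} By~\eqref{eq:prod}, the output of a wiring is affine in each box. Deterministic boxes and relabelings can be absorbed into the strategies. So it suffices to consider a deterministic wiring of $P_1,\dots,P_n\in\cU_\epsilon$, with output $Q$, and to prove that $Q\in\cK(\{P_1,\dots,P_n\})$.

For a fixed wiring, this assertion is preserved under limits of the $P_j$. We may thus round the coin probabilities in Lemma~\ref{lem:sim} to dyadic rationals, keeping $P_j\in\cU_\epsilon$ and the pass-through probabilities at least $1-13\epsilon$. A fair private coin is the output of an extra copy of $I_\eta$ that the other party ignores. Every strategy on $P_1,\dots,P_n$ then becomes a deterministic strategy on copies of $I_\eta$. In particular, Lemma~\ref{lem:hc} holds for all strategies on $P_1,\dots,P_n$.

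If $Q$ is local, we are done. Otherwise we relabel the output so that $\sS(Q)>2$.

\emph{Step 2: One box dominates.} Apply Theorem~\ref{thm:rigid} to the wiring of copies of $I_\eta$. Both parties depend on the box it singles out, so that box is not a coin. It is the copy underlying some $P_j$, say $P_1$. Each party passes through this copy with probability $1-O(\epsilon)$, so the conclusion of Theorem~\ref{thm:rigid} also holds for $P_1$.

Let $P$ be the corresponding relabeling of $P_1$. It lies in $\cU_\epsilon$, since the relabeling fixes $I_{1/2}$. Rewrite the strategies so that box $1$ is $P$. On the external input $x$, call a transcript of Alice \emph{good} if $x_1=x$ and she announces $s_1$. Let $d_x$ be the probability that her transcript is not good. Define good transcripts and $d'_y$ for Bob in the same way. Then
\begin{align*}
d:=d_0+d_1+d'_0+d'_1=O(\epsilon).
\end{align*}

\emph{Step 3: Deviations are costly.} We claim that
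\begin{align}\label{eq:claim}
\sS(Q)\le\sS(P)-d/2,\qquad\text{and}\qquad p_e(Q)\ge p_e(P)-d\quad\text{for all } e .
\end{align}
Let $A_x$ and $A'_y$ be the strategies of Alice and Bob. Define $\tilde A_x$ to follow $A_x$, with two changes. If $A_x$ is about to feed $1-x$ into box $1$, then $\tilde A_x$ feeds $x$ and uses the remaining boxes in some fixed way. Moreover, $\tilde A_x$ always announces $s_1$. Every good transcript of $A_x$ is a transcript of $\tilde A_x$, with the same announcement. Let $\cA_x$ and $\tilde\cA_x$ be the sets of all other transcripts of $A_x$ and of $\tilde A_x$. Both have probability $d_x$. Define $\tilde A'_y$, $\cB_y$ and $\tilde\cB_y$ for Bob in the same way.

The modified strategies produce exactly the box $P$. By~\eqref{eq:prod}, a pair of good transcripts has the same probability before and after the modification. Hence each probability of $Q$ is at least the corresponding probability of $P$ minus $d$. This is the second part of~\eqref{eq:claim}.

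For the first part, let $C(\cdot,\cdot)$ denote the expected product of the announcements of two strategies. Consider
\begin{align*}
C(A_x,A'_y)-C(\tilde A_x,A'_y)-C(A_x,\tilde A'_y)+C(\tilde A_x,\tilde A'_y).
\end{align*}
All pairs of transcripts in which at least one transcript is good cancel. What remains is bounded by four probabilities of the form $\bP(\cA\cap\cB)$, with $\cA\in\{\cA_x,\tilde\cA_x\}$ and $\cB\in\{\cB_y,\tilde\cB_y\}$. By~\eqref{eq:fwd} with $p=q=1.51$, each is at most $d^{2/1.51}\le d^{1.3}$. Therefore
\begin{align}\label{eq:hybrid}
\sS(Q)\le\sS(P)+\sum_xT_x+\sum_yT'_y+16\,d^{1.3},
\end{align}
where $T_x=\sum_y(-1)^{xy}[C(A_x,\tilde A'_y)-C(\tilde A_x,\tilde A'_y)]$, and $T'_y$ is the same expression with the parties exchanged.

Under $\tilde A'_y$, Bob always feeds $y$ into box $1$ and announces $t_1$. Given Alice's transcript, the mean of his announcement is
\begin{align*}
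m_y=\frac{\beta_y+s_1c_{x_1y}}{1+s_1\alpha_{x_1}}=\tfrac12(-1)^{x_1y}s_1+O(\epsilon),
\end{align*}
where $\alpha,\beta,c$ are the parameters of $P$. Consequently,
\begin{align*}
\sum_y(-1)^{xy}m_y=s_1\mathbf 1\{x_1=x\}+O(\epsilon).
\end{align*}
Good transcripts cancel in $T_x$. On $\cA_x$, the announcement times $s_1\mathbf 1\{x_1=x\}$ is $0$ or $-1$. On $\tilde\cA_x$, it is $1$. Hence $T_x\le-d_x(1-O(\epsilon))$, and likewise $T'_y\le-d'_y(1-O(\epsilon))$. Substituting into~\eqref{eq:hybrid} and using $d=O(\epsilon)$ proves~\eqref{eq:claim}.

\emph{Step 4: Decomposition of the output.} By~\eqref{eq:claim}, $0<\lambda(Q)\le\lambda(P)-d/4$. Since $P\in\cU_\epsilon$, we have $\lambda(P)\le2\epsilon$ and $p_e(P)\ge1/10$. Set $\kappa=\lambda(Q)/\lambda(P)\in(0,1]$. For $\epsilon\le1/80$,
\begin{align*}
(1-\kappa)\,p_e(P)\ge\frac{d}{4\lambda(P)}\cdot\frac1{10}\ge\frac d{80\epsilon}\ge d .
\end{align*}
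Together with~\eqref{eq:claim}, this gives $p_e(Q)\ge\kappa\,p_e(P)$ for every $e$. By Lemma~\ref{lem:coord},
\begin{align}\label{eq:mix}
Q=\kappa P+\sum_e\left(p_e(Q)-\kappa\,p_e(P)\right)D_e .
\end{align}
The coefficients are nonnegative and sum to one. Thus $Q\in\cK(\{P_1\})$.
\end{IEEEproof}

Applied to a single isotropic box, Theorem~\ref{thm:main} answers the question of the introduction.

\begin{corollary}[Closed polytopes]\label{cor:poly}
Let $1/2<\eta<1/2+\epsilon_0$. The polytope $\cK(\{I_\eta\})$ has $24$ vertices, lies strictly between the local and the quantum sets, and is closed under wirings. A box $Q$ with $\sS(Q)>2$ can be obtained by wiring copies of $I_\eta$ if and only if
\begin{align}\label{eq:facet}
\sS(Q)-2\le\frac{8(2\eta-1)}{1-\eta}\,\min_ep_e(Q).
\end{align}
\end{corollary}
\begin{IEEEproof}
The vertices are the $16$ deterministic boxes and the $8$ distinct relabelings of $I_\eta$. They are all quantum, and the polytope has maximal CHSH value $4\eta\in(2,2\sqrt2)$. It is closed by Theorem~\ref{thm:main}.

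We have $\lambda(I_\eta)=2\eta-1$ and $p_e(I_\eta)=(1-\eta)/4$. So $I_\eta$ satisfies~\eqref{eq:facet} with equality. The other vertices satisfy it because they have $\sS\le2$. By convexity, it holds on the whole polytope. Conversely, if $\sS(Q)>2$ and~\eqref{eq:facet} holds, then~\eqref{eq:mix} with $P=I_\eta$ and $\kappa=\lambda(Q)/(2\eta-1)$ is a convex combination.
\end{IEEEproof}

\begin{corollary}[Undistillable boxes]\label{cor:vol}
The boxes in $\cU_{\epsilon_0}$ with $\sS>2$ form a nonempty open set of quantum boxes, and so have positive eight-dimensional volume. For each such $P$, no wiring of any number of copies has a CHSH value above $\sS(P)$. Whether a given box can be obtained from copies of $P$ is decided by a linear program with at most $80$ variables.
\end{corollary}
\begin{IEEEproof}
These boxes are quantum by Lemma~\ref{lem:sim}. The polytope $\cK(\{P\})$ is generated by $16$ deterministic boxes and at most $64$ relabelings of $P$. Relabelings that fix $I_{1/2}$ preserve $\sS$. The others map $I_{1/2}$ to a box with $\sS\in\{0,-2\}$, and hence map $P$ to a box with $\sS<2$. The remaining claims follow from Theorem~\ref{thm:main}.
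\end{IEEEproof}

Some restriction on $\eta$ is necessary in Corollary~\ref{cor:poly}, as the wiring of~\cite{Allcock} shows.

\begin{example}\label{ex:and}
Each party feeds its input into two copies of $I_\eta$, and announces $1$ only if both outputs are $1$. The output box has
\begin{align*}
\sS(Q)-2=\frac{\eta^2+4\eta-3}{2},\qquad Q(1,1|1,1)=\frac{(1-\eta)^2}{16}.
\end{align*}
The event $(1,1,1,1)$ is a loss. Inequality~\eqref{eq:facet}, which holds on $\cK(\{I_\eta\})$ for every $\eta\in(1/2,1)$, would require $3\eta^2+\eta-2\le0$. So the polytope is not closed for $2/3<\eta<1$. $\square$
\end{example}

\section{Discussions}
\label{sec:extension}\label{sec:disc}

\subsection{The Range of Visibilities}

The constant $\epsilon_0$ can be computed from the proof, but it inherits the size of $\pi_0$ and has no numerical interest. We do not know whether $\cK(\{I_\eta\})$ is closed for $1/2+\epsilon_0\le\eta\le2/3$. If it is, the threshold in Example~\ref{ex:and} is exact.

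\subsection{Other Points of the Facet}

Theorem~\ref{thm:main} cannot hold around every point of the facet, because the distillable boxes of~\cite{FWW,BS} accumulate at its relative boundary. It is natural to ask whether it holds around every point of the relative interior. Our proof uses the center in two ways. The walks of Lemma~\ref{lem:walk} need equal weights on the eight edges, and Lemma~\ref{lem:rare} needs correlations weak enough for its final exponent to be less than one.

\section{Conclusion}
\label{sec:conc}

We viewed a weakly nonlocal box as a small perturbation of a local one, and analyzed arbitrary networks of such boxes through a DTM and a deterministic model. Near the center of a CHSH facet, the multi-letter simulation problem reduces exactly to the single-letter one. As a result, the simplest Bell scenario contains a continuum of non-trivial polytopes that are closed under wirings, and an open set of boxes whose nonlocality cannot be distilled.

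\appendices

\section{Proof of Lemma~\ref{lem:hc}}
\label{app:hc}

We use the following two-point inequalities. Let $s,t$ be uniform signs with $\E[st]=\eta$, and let $\varphi,\psi\ge0$. Then $\E[\varphi(s)\psi(t)]\le\|\varphi\|_p\|\psi\|_q$ under the conditions in~\eqref{eq:fwd}, by Bonami's inequality~\cite[Ch.~10]{OD}. The reverse inequality holds under the conditions in~\eqref{eq:rev}, by Borell's inequality~\cite{MORSS}.

We prove the same two inequalities for nonnegative functions $\varphi,\psi$ of the two transcripts, by induction on $n$. Norms are taken with respect to the marginal laws, which are uniform on the $2^n$ transcripts. The case $n=0$ is trivial.

Suppose that Alice starts by feeding $x$ into box $1$. Given its output $s$, she continues with a strategy on the other boxes. Let $\varphi_s$ be the corresponding restriction of $\varphi$. For Bob, put $t'=(-1)^{xy_1}t_1$. For each value of $t'$, define a strategy on the other boxes as follows: follow Bob's tree, and when it feeds $y$ into box $1$, take the branch $(-1)^{xy}t'$. Bob's transcripts correspond bijectively to pairs consisting of $t'$ and a transcript of this strategy. Let $\psi_{t'}$ be the restriction of $\psi$.

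The factor of box $1$ in~\eqref{eq:prod} is $(1+\eta st')/4$. Hence
\begin{align*}
\E[\varphi\psi]=\sum_{s,t'}\frac{1+\eta st'}4\,\E[\varphi_s\psi_{t'}],
\end{align*}
where each inner expectation refers to two strategies on $n-1$ boxes. Apply the induction hypothesis to each of them. Then apply the two-point inequality to $s\mapsto\|\varphi_s\|_p$ and $t'\mapsto\|\psi_{t'}\|_q$, whose norms are $\|\varphi\|_p$ and $\|\psi\|_q$. This completes the induction in both directions. Taking indicators proves the lemma.

\section{Proof of Lemma~\ref{lem:sim}}
\label{app:sim}

Write $c_{xy}-\alpha_x\beta_y=\frac12(-1)^{xy}+\zeta_{xy}$, so that $|\zeta_{xy}|\le2\epsilon$. Define $\mu_x$ and $\nu_x$ by
\begin{align*}
(1-\epsilon)\eta\,\mu_x=\tfrac12+\tfrac12\sum_y(-1)^{xy}\zeta_{xy},\qquad
(1-\epsilon)\eta\,\nu_x=\tfrac12\sum_y(-1)^{(1-x)y}\zeta_{xy}.
\end{align*}
The vectors $((-1)^{xy})_y$ and $((-1)^{(1-x)y})_y$ are orthogonal. Therefore
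\begin{align}\label{eq:cov}
c_{xy}-\alpha_x\beta_y=(1-\epsilon)\eta\left(\mu_x(-1)^{xy}+\nu_x(-1)^{(1-x)y}\right).
\end{align}
Using $|a+b|+|a-b|=2\max\{|a|,|b|\}$, we also have
\begin{align*}
\mu_x\ge\frac{1/2-2\epsilon}{1/2+4\epsilon}\ge1-12\epsilon,\qquad
\mu_x+|\nu_x|\le\frac{1/2+2\epsilon}{(1-\epsilon)(1/2+4\epsilon)}\le1-\epsilon .
\end{align*}

On input $x$, Alice passes the input and output through with probability $\mu_x$. With probability $|\nu_x|$, she feeds $1-x$ and multiplies the output by the sign of $\nu_x$. With the remaining probability $r\ge\epsilon$, she announces a private sign of mean $\alpha_x/r$. On input $y$, Bob passes through with probability $1-\epsilon$, and otherwise announces a private sign of mean $\beta_y/\epsilon$. The announced signs have means $\alpha_x$ and $\beta_y$, and their covariance is the right side of~\eqref{eq:cov}. So the simulated box is $P$.

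\end{document}
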